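\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\var}{\operatorname{var}}
\newcommand{\pos}{\operatorname{pos}}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\dtv}{d_{\rm TV}}

\title{Wendel's formula without symmetry and the\\ convex hull constraint in empirical likelihood}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The empirical likelihood of the true parameter is positive only if the origin lies in the convex hull of $n$ values of a $q$-dimensional estimating function. For symmetric distributions, Wendel's formula gives the probability of this event. We prove that the formula is correct to within $q^{-1/8}$, up to logarithmic factors and uniformly in $n$, for every log-concave distribution with mean zero. The components may be skewed and dependent. The same holds for all mildly smooth distributions whose projections concentrate as normal ones do. In particular, the convex hull of $2q+t(2q)^{1/2}$ random points from any $q$-dimensional convex body contains the centroid with probability tending to $\Phi(t)$. This determines the highest coverage that any calibration of the original empirical likelihood can reach.
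\end{abstract}

\section{Introduction}

Let $\theta_0$ be defined by estimating equations $E[g(X,\theta_0)]=0$, where $g$ takes values in $\R^q$. The empirical likelihood of Owen (1990) and Qin and Lawless (1994) is positive at $\theta$ only when the origin is a positively weighted average of $g(X_1,\theta),\dots,g(X_n,\theta)$. The set $\Theta_n$ of such $\theta$ is usually much smaller than the parameter space. Tsao and Wu (2013) attribute the undercoverage of empirical likelihood regions to this mismatch, and remove it by stretching $\Theta_n$. The methods of Bartolucci (2007) and Chen, Variyath and Abraham (2008) have the same purpose. Behind these proposals lies a basic question: how likely is it that $\theta_0\in\Theta_n$? This probability caps the coverage of the original method under every calibration (Tsao, 2004). The theory for growing dimension of Hjort, McKeague and Van Keilegom (2009) and Chen, Peng and Qin (2009) does not address it, since the constraint is asymptotically inactive in the range they consider.

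Three kinds of answer are available. [1] If $g(X,\theta_0)$ has a density symmetric about the origin, Wendel (1962) showed that the probability is
\begin{equation}\label{b}
b(q,n)=2^{-(n-1)}\sum_{j=q}^{n-1}\binom{n-1}{j}.
\end{equation}
It rises from near zero to near one in a window of width of order $q^{1/2}$ around $n=2q$. Tikhomirov (2023) and Kabluchko and Tarasov (2026) give recent extensions and proofs, which also rest on symmetry. [2] Without symmetry there are bounds. Wagner and Welzl (2001) proved that $b(q,n)$ is an upper bound for every density. Hayakawa, Lyons and Oberhauser (2023) proved that the probability reaches $1/2$ by $n=\lceil 3q/\alpha\rceil$, where $\alpha$ is the Tukey depth of the origin. For log-concave distributions this places the transition between $2q$ and about $8.2q$. [3] Donoho and Tanner (2009) asked which distributions share the phase transitions of the normal. Oymak and Tropp (2018) located a large family of such transitions to within $o(n)$ when the components are independent and symmetric. The shape of the transition is known for normal data (Amelunxen et al., 2014; Goldstein, Nourdin and Peccati, 2017). None of these results resolves the window when the components are skewed and dependent, as those of an estimating function usually are.

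In this paper, we show that Wendel's formula holds asymptotically, throughout the window and with a polynomial error bound, for every log-concave distribution with mean zero. It also holds for a large class of other distributions, defined by a concentration inequality. No symmetry, independence of components or product structure is assumed. The proof does not interpolate between the data and a normal sample. It uses the inequality of Wagner and Welzl to reduce the problem to a single expectation, and evaluates that expectation by showing that an optimal separating direction behaves almost like a uniformly random one.

\section{The probability that the constraint is satisfied}

\subsection{Preliminaries}

Let $X_1,\dots,X_n$ be independent copies of $X$, with $n>q\ge2$. The empirical log-likelihood ratio is
\[
l(\theta)=\inf\Big\{-2\sum_{i=1}^n\log(nw_i):\ w_i>0,\ \sum_{i=1}^n w_i=1,\ \sum_{i=1}^n w_ig(X_i,\theta)=0\Big\},
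\]
and its domain is $\Theta_n=\{\theta:l(\theta)<\infty\}$. Let $H_n$ be the event that the origin is interior to the convex hull of the $g(X_i,\theta_0)$. It implies $\theta_0\in\Theta_n$, and the two events agree almost surely if $g(X,\theta_0)$ has a density. Only the distribution of $g(X,\theta_0)$ matters, so just-determined and over-determined equations are treated alike.

We write $\|\cdot\|$ for the Euclidean or operator norm, $\|\cdot\|_F$ for the Frobenius norm, $\dtv$ for total variation distance and $\Phi$ for the standard normal distribution function. We will use three conditions.

\medskip
\emph{Condition 1.} The vector $g(X,\theta_0)$ has mean zero and positive definite covariance matrix $\Sigma$. Put $Y=\Sigma^{-1/2}g(X,\theta_0)$.

\emph{Condition 2.} For some $K\ge1$, every matrix $B$ with $q$ columns and $\|B\|\le1$ satisfies
\[
\pr\big(\big|\,\|BY\|-\|B\|_F\big|\ge t\big)\le2\exp(-t^2/K^2)\qquad(t>0).
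\]

\emph{Condition 3.} For some $A\ge1$, $\dtv(Y+z,Y)\le q^{-2}$ whenever $\|z\|\le q^{-A}$.
\medskip

Condition 2 follows from a logarithmic Sobolev inequality. It also holds when $Y$ is a Lipschitz function of a standard normal vector of any dimension. Condition 3 asks for smoothness only at a very small scale.

The inequality of Wagner and Welzl (2001) states that, if $W_1,\dots,W_n$ are independent with a common density on $\R^j$, then
\begin{equation}\label{WW}
\pr\{0\in\conv(W_1,\dots,W_n)\}\le b(j,n).
\end{equation}

\subsection{Wendel's formula without symmetry}

\begin{theorem}\label{thm1}
Under Conditions 1, 2 and 3, for all $n>q$,
\[
\big|\pr(\theta_0\in\Theta_n)-b(q,n)\big|\le C\,(K\log q)^{\kappa}\,q^{-1/8},
\]
where $\kappa$ is an absolute constant and $C$ depends only on $A$. The same bound holds with $H_n$ in place of $\{\theta_0\in\Theta_n\}$.
\end{theorem}

Log-concave distributions can have exponential tails, so they need not satisfy Condition 2 with a useful $K$. They do so after a modification of negligible probability, which leads to the next result.

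\begin{theorem}\label{thm2}
There are absolute constants $C$ and $\kappa$ such that, whenever $g(X,\theta_0)$ has mean zero and a log-concave density on $\R^q$,
\[
0\le b(q,n)-\pr(\theta_0\in\Theta_n)\le C(\log q)^{\kappa}q^{-1/8}\qquad(n>q).
\]
\end{theorem}

Since $\pr(\theta_0\in\Theta_n)=\sup_{c<\infty}\pr\{l(\theta_0)\le c\}$, the normal approximation to the binomial sum (\ref{b}) gives the following.

\begin{corollary}\label{cor1}
Let $q\to\infty$ in the setting of Theorem \ref{thm2}, or in that of Theorem \ref{thm1} with $A$ fixed and $K=q^{o(1)}$. Then, uniformly in $n>q$,
\[
\sup_{c<\infty}\pr\{l(\theta_0)\le c\}=\Phi\Big(\frac{n-2q}{n^{1/2}}\Big)+o(1).
\]
If $N$ is the first sample size at which $H_n$ occurs, then $(N-2q)/(2q)^{1/2}$ converges in distribution to the standard normal.
\end{corollary}

Thus the sample size at which coverage $1-\alpha$ first becomes attainable by the original or the Bartlett corrected empirical likelihood is
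\[
2q+\Phi^{-1}(1-\alpha)(2q)^{1/2}+o(q^{1/2}).
\]
Neither skewness nor dependence affects the two leading terms. With fewer observations, a region with that coverage must extend beyond $\Theta_n$.

\subsection{A relaxed separation problem}

The theorems are proved in the Appendix. Here we state the three lemmas on which they rest, assuming Conditions 1 and 2. The symbol $\Lambda$ denotes a quantity $C(K\log q)^{\kappa}$ as in Theorem \ref{thm1}, whose constants may change from line to line. That theorem is trivial unless $q$ is large and $K\log q$ is below a small power of $q$. We therefore assume that $q$ is large and that each $\Lambda$ below is at most $q^{1/100}$.

Put $s_1=q^{-A-4}$, $s_0=q^{-A-6}$ and $\psi(x)=E\exp(ix^TY)$. For a unit vector $v$, measure the non-normality of $v^TY$ by
\[
\Delta(v)=\int_0^\infty\big|\psi(tv)-e^{-t^2/2}\big|\,e^{-s_0^2t^2/2}\,(1+t^{-1})\,dt .
\]
Let $\sigma$ be the uniform probability measure on the unit sphere of $\R^q$.

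\begin{lemma}\label{lem1}
For $q^{1/2}\le r\le q^{2/3}$, we have $(\int\Delta^r\,d\sigma)^{1/r}\le\Lambda(r/q)^{3/2}$.
\end{lemma}

That most projections are nearly normal is a theme going back to Sudakov (1978), and for log-concave distributions to Klartag (2007). Bobkov, Chistyakov and G\"otze (2020) sharpened it by second order concentration. Lemma \ref{lem1} carries their idea to third order. The exponent $3/2$ matters here, because exponent $1$ would leave an error as large as the window itself.

Let $Y_1,\dots,Y_n$ be the standardized observations, and let $h\in\R^q$ and $\gamma\in\R^n$ be independent standard normal vectors, independent of the data. Write $x_-=\max(-x,0)$. For $s>0$, define
\begin{equation}\label{relax}
\lambda_s=\operatorname*{argmin}_{\lambda\in\R^q}\Big\{\|\lambda-h\|^2+\sum_{i=1}^n(\gamma_i+Y_i^T\lambda/s)_-^2\Big\},\qquad v_s=\frac{\lambda_s}{\|\lambda_s\|}.
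\end{equation}
Call $i$ active if $\gamma_i+Y_i^T\lambda_s/s<0$, and let $k_s$ be the number of active indices. For small $s$, problem (\ref{relax}) seeks a half-space containing all the $Y_i$, but it has a solution whether or not one exists.

\begin{lemma}\label{lem2}
Let $n\le3q$ and $s\ge s_1$. For every measurable set $\mathcal A$ of unit vectors on which $\Delta\le q^{-1/2}$,
\[
\pr(v_s\in\mathcal A)\le\exp(\Lambda q^{1/2})\,\sigma(\mathcal A)+e^{-q}.
\]
\end{lemma}

Lemmas \ref{lem1} and \ref{lem2} show that $\Delta(v_s)$ avoids a band of values near $\Lambda q^{-3/4}$. At $s=\infty$ the direction is uniform and $\Delta(v_s)$ lies below the band. It cannot cross the band as $s$ decreases, which gives the third lemma.

\begin{lemma}\label{lem3}
For $n\le3q$, we have $\pr\{\Delta(v_{s_1})>\Lambda q^{-3/4}\}\le q^{-1}$.
\end{lemma}

A leave-one-out identity of the kind used by Efron (1965) and G\"artner and Welzl (2001) then shows that $k_{s_1}$ has mean $n/2+O(\Lambda q^{1/4})$. By (\ref{WW}), it is stochastically smaller than a binomial variable with nearly the same mean, so the two distributions are close. Finally, $\pr(H_n)$ is close to $\pr(k_{s_1}>q)$.

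\section{Examples}

\emph{Means and convex bodies.} Theorem \ref{thm2} applies to $g(X,\theta)=X-\theta$ for every log-concave $X$. This includes Dirichlet distributions with parameters at least one, and uniform distributions on convex bodies. For any convex body in $\R^q$, the convex hull of $2q$ random points contains the centroid with probability $1/2+o(1)$, uniformly over the body.

\emph{Linear models.} Let $g=z(y-x^T\beta)$, where $z$ is a vector of $q$ covariates or instruments with mean zero and a log-concave density. Suppose that the error $\varepsilon=y-x^T\beta_0$ is almost surely non-zero and that its sign is independent of $z$. The error may be skewed and heteroscedastic, and need have no moments. The constraint depends only on the vectors $z_i\operatorname{sign}(\varepsilon_i)$, and multiplication by an independent sign preserves Conditions 1, 2 and 3. Attaching the sign to the modified distribution in the proof of Theorem \ref{thm2} shows that its bound holds here too.

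\emph{Non-negative solutions of linear systems.} Let $M$ be a $q\times n$ matrix whose columns are independent with a common centred log-concave density. Fix $w_0\ge0$ with $k\le q-2$ non-zero entries, and project the other $n-k$ columns orthogonally to those indexed by the support of $w_0$. Then $w_0$ is the only non-negative solution of $Mw=Mw_0$ exactly when the convex hull of these projections misses the origin. Given the supporting columns, the projections are independent, centred and log-concave. Uniqueness therefore has probability $1-b(q-k,n-k)+o(1)$ as $q-k\to\infty$. Donoho and Tanner (2010) obtained this formula under symmetry.

\emph{Failure without concentration.} Let $Y$ be uniform on the vertices of a centred regular simplex, with $N(0,q^{-4}I)$ noise added, and standardized. Conditions 1 and 3 hold. With probability tending to one, the hull misses the origin until every vertex has been drawn, which takes about $q\log q$ observations. Hence Condition 2 cannot simply be dropped.

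\section{Discussion}

For the distributions considered here, the chance that the true parameter falls outside the domain of the empirical likelihood is, asymptotically, a function of $q$ and $n$ alone. When $n-2q$ is positive and large compared with $q^{1/2}$, this chance is negligible, and any remaining undercoverage comes from finite values of $l(\theta_0)$. Our results concern the mass of $l(\theta_0)$ at infinity and do not describe those finite values. We do not expect the exponent $1/8$ to be optimal. Condition 3 enters only in the last step of the proof, to remove a very small perturbation of the data. Whether it can be omitted, so as to cover discrete estimating functions, remains open.

\appendix
\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

Throughout, $L=K\log q$, and $C$ and $c$ are positive constants depending at most on $A$. For a random scalar, vector or matrix $\zeta$, put $\|\zeta\|_r=(E\|\zeta\|^r)^{1/r}$. We write $\pos$ for the positive hull. We first record some consequences of the conditions.

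Condition 2 with $B$ of rank one, together with $EY=0$, gives
\begin{equation}\label{subg}
E\exp(u^TY)\le\exp(CK^2\|u\|^2).
\end{equation}
For an orthogonal projection $P$ of rank $j$, it shows that $\|PY\|^2$ has standard deviation at most $CK^2j^{1/2}$. A positive semidefinite $M$ with eigenvalues $m_1\ge\dots\ge m_q\ge m_{q+1}=0$ equals $\sum_j(m_j-m_{j+1})P_j$, where $P_j$ is a projection of rank $j$. So $Y^TMY$ has standard deviation at most $CK^2\sum_jm_jj^{-1/2}\le\Lambda\|M\|_F$. The bound extends to all symmetric $M$ by taking positive and negative parts. By duality, for every complex random variable $\zeta$,
\begin{equation}\label{dual}
\|E(Y\zeta)\|\le C\|\zeta\|_2,\qquad\|E\{(YY^T-I)\zeta\}\|_F\le\Lambda\|\zeta\|_2,\qquad\var\|Y\|^2\le\Lambda q.
\end{equation}

Next let $v$ be a unit vector and let $a>0$, $b\ge s_0$ and $a^2+b^2=1$. Let $f$ be the density of $av^TY+b\zeta$, with $\zeta$ an independent standard normal variable. Then
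\begin{equation}\label{marg}
\big|\pr(av^TY+b\zeta>0)-\tfrac12\big|+\big|(2\pi)^{1/2}f(0)-1\big|\le C\Delta(v).
\end{equation}
Indeed, by Fourier inversion the left side is at most
\[
C\int_0^\infty|\psi(tv)-e^{-t^2/2}|\,e^{-b^2t^2/(2a^2)}(t^{-1}+a^{-1})\,dt.
\]
This suffices if $a\ge1/2$. If $a<1/2$, use $(t/a)e^{-b^2t^2/(2a^2)}\le Ce^{-s_0^2t^2/2}$. Finally, $|\psi(tv)-\psi(tv')|\le t\|v-v'\|$, so
\begin{equation}\label{lip}
|\Delta(v)-\Delta(v')|\le Cs_0^{-2}\|v-v'\|.
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem1}]
Put $D(x)=\psi(x)-e^{-\|x\|^2/2}$ and $x_t=tq^{-1/2}h$. The direction of $h$ is uniform and independent of the event $J=\{1/2\le q^{-1/2}\|h\|\le2\}$, which has probability at least $1/2$. A change of variable and Minkowski's inequality give
\begin{equation}\label{mink}
\Big(\int\Delta^r\,d\sigma\Big)^{1/r}\le4\int_0^\infty\|D(x_t)1_J\|_r\,e^{-s_0^2t^2/8}(1+t^{-1})\,dt.
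\end{equation}

\emph{Step 1: the range $t\ge L$.} Let $m=\lceil r\rceil$ and $\tau_0=L^2/(2q)$. Let $Q$ be the sum of $m$ copies of $Y$ and $m$ copies of $-Y$, all independent. Then
\[
E|\psi(x_t)|^{2m}=E\exp\{-t^2\|Q\|^2/(2q)\}\le E\exp(-\tau_0\|Q\|^2).
\]
For $\tau_0/2\le\tau\le\tau_0$, Condition 2 gives $Ee^{-2\tau\|Y\|^2}\le e^{-3\tau q/2}+2e^{-cq/K^2}\le e^{-\tau q}$. By the Cauchy--Schwarz inequality and (\ref{subg}), for every fixed $y$,
\[
E\exp(-\tau\|y\pm Y\|^2)\le\exp\{-(\tau-CK^2\tau^2)\|y\|^2-\tau q/2\}.
\]
Apply this to the $2m$ summands in turn. As $mK^2\tau_0$ is small, the parameter $\tau$ stays in $[\tau_0/2,\tau_0]$. We obtain $\|\psi(x_t)\|_r\le e^{-L^2/8}$. On $J$, the normal term in $D(x_t)$ obeys the same bound. This range therefore contributes at most $Cs_0^{-1}e^{-L^2/8}\le q^{-2}$ to (\ref{mink}).

\emph{Step 2: the range $t\le L$.} Write $x=x_t$ and $\rho=tq^{-1/2}$, and let $x'$ be an independent copy of $x$. For a smooth map $F$ into a normed space, the Maurey--Pisier inequality (Pisier, 1986) states that
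\begin{equation}\label{MP}
\|F(x)-EF(x)\|_r\le(\pi/2)\,\|F'(x)x'\|_r .
\end{equation}
We apply it to $D$ and to
\[
R=\nabla\psi+\psi x,\qquad S=\nabla^2\psi+\psi\,(I-xx^T),
\]
all of which vanish when $Y$ is normal. Define the symmetric tensor
\[
T_{jkm}=E_Y\{(Y_jY_kY_m-\delta_{jk}Y_m-\delta_{jm}Y_k-\delta_{km}Y_j)e^{ix^TY}\},
\]
where the subscripts here denote coordinates, and let $T(u)$ be the matrix $\sum_mT_{jkm}u_m$. By (\ref{dual}), $\|\nabla\psi\|\le C$, $\|S\|_F\le\Lambda+\|x\|^2$ and $\|T(u)\|_F\le\Lambda\|u\|$. Differentiation gives
\begin{align*}
D'(x)x'&=(R-Dx)^Tx',\\
R'(x)x'&=Sx'+(R^Tx')\,x,\\
S'(x)x'&=-iT(x')-x'R^T-Rx'^T-(\nabla\psi^Tx')\,xx^T.
\end{align*}

To bound the means, put $w=E_xe^{ix^TY}=\exp(-\rho^2\|Y\|^2/2)$. Its standard deviation is at most $\Lambda q^{-1/2}$ by (\ref{dual}). We have $ER=i(1+\rho^2)E(Yw)$, by normal integration by parts, and $ES=-E\{(YY^T-I)w\}-E(\psi xx^T)$. The last term has operator norm at most $C\rho^2$. Also $ED=Ew-E\exp(-\rho^2\|h\|^2/2)$, where $\|Y\|^2$ and $\|h\|^2$ both have mean $q$. Using (\ref{dual}), and a second order Taylor expansion for $ED$, we find
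\[
\|ER\|+\|ES\|\le\Lambda q^{-1/2},\qquad|ED|\le\Lambda t^4/q.
\]

Given $x$, the matrix $T(x')$ is a normal matrix series. Let $T_m$ be the real part of $T(e_m)$. Symmetry of the tensor gives $\sum_m\|T_mu\|^2\le\|T(u)\|_F^2$ for real $u$, so $\|\sum_mT_m^2\|\le\Lambda$. The same holds for the imaginary parts. For symmetric $q\times q$ matrices $T_m$ and independent standard normal $\zeta_m$, Tropp (2012) shows that
\[
\pr\Big(\Big\|\sum_m\zeta_mT_m\Big\|\ge y\Big)\le2q\exp\Big(-\frac{y^2}{2\|\sum_mT_m^2\|}\Big).
\]
Hence $\|T(x')\|_r\le\Lambda(r/q)^{1/2}$. Also, given $x$, the $r$th moment norm of $Sx'$ is at most $C\rho(\|S\|_F+r^{1/2}\|S\|)$. Finally, $\pr(\|x\|>2L)\le e^{-cq}$ and $r\le q^{2/3}$, so $\big\|\,\|x\|F\,\big\|_r\le2L\|F\|_r+q^{-2}$ for $F=R$ and $F=D$.

With $\epsilon=(r/q)^{1/2}$, so that $q^{-1/2}\le\epsilon^2$, inequality (\ref{MP}) now gives
\begin{align*}
\|S\|_r&\le\Lambda(\epsilon+\|R\|_r),\\
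\|R\|_r&\le\Lambda\epsilon^2+\Lambda\epsilon(\|S\|_r+\|R\|_r),\\
\|D\|_r&\le\Lambda t^4/q+Ct\epsilon(\|R\|_r+2L\|D\|_r+q^{-2}).
\end{align*}
Since $\epsilon\le q^{-1/6}$, the first two lines imply $\|R\|_r\le\Lambda\epsilon^2$. The third then gives $\|D\|_r\le\Lambda t\epsilon^3$. Substitution in (\ref{mink}) completes the proof.
\end{proof}

The remaining proofs use a geometric form of (\ref{relax}). Let $a_i=(Y_i,se_i)\in\R^q\times\R^n$, where $e_i$ is the $i$th coordinate vector, and let
\[
\mathcal C_s=\{z\in\R^{q+n}:a_i^Tz\ge0,\ i=1,\dots,n\}.
\]
Minimizing over the last $n$ coordinates shows that $\lambda_s$ is the first block of the Euclidean projection of $(h,\gamma)$ on $\mathcal C_s$. The active indices are those with positive Lagrange multiplier. The $a_i$ are linearly independent, so the projection lies almost surely in the relative interior of a face of dimension $q+n-k_s$.

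Let $G$ be a $(q+n)\times j$ matrix of independent standard normal entries, independent of the data. Denote its first $q$ rows by $G_1$ and its other rows by $Z_1^T,\dots,Z_n^T$. Given $G_1$, the vectors
\begin{equation}\label{W}
W_i=G^Ta_i=G_1^TY_i+sZ_i\qquad(i=1,\dots,n)
\end{equation}
are independent with a common positive continuous density on $\R^j$.

\begin{proof}[Proof of Lemma \ref{lem2}]
Let $p_k$ be the probability that $v_s\in\mathcal A$ and the active set is $\{1,\dots,k\}$. We will show that
\begin{equation}\label{pk}
p_k\le2^{-n}\exp(\Lambda q^{1/2})\,\sigma(\mathcal A)+e^{-cq^2}.
\end{equation}
The lemma follows by summing over the $2^n$ possible active sets. When $k=0$, conditions below that involve the first $k$ vectors are void.

\emph{Step 1: reduction to a random hyperplane.} Let $F$ be the orthogonal complement of $a_1,\dots,a_k$, and let $z$ be the component of $(h,\gamma)$ in $F$. Up to a null set, the active set is $\{1,\dots,k\}$ exactly when the component of $(h,\gamma)$ in $F^\perp$ lies in $-\pos(a_1,\dots,a_k)$ and $a_i^Tz>0$ for all $i>k$. The projection is then $z$. Given the data, the two components are independent. The first requirement has probability $\omega$, the fraction of the unit sphere of $F^\perp$ covered by $\pos(a_1,\dots,a_k)$.

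Take $j=k+1$ in (\ref{W}). Let $\xi$ be a unit vector orthogonal to $W_1,\dots,W_k$, with a random sign. Fix a measurable choice of a non-zero vector $d(\xi)\perp\xi$. Split $G=G_F+G_\perp$ by projecting its columns on $F$ and $F^\perp$. Given the data, these parts are independent and $\xi$ spans the kernel of $G_\perp$. So $G\xi=G_F\xi$ is standard normal on $F$ and independent of $(G_\perp,\xi)$.

Rotations of $F^\perp$ preserve the distribution of $G_\perp$ and fix $\xi$. Hence the preimage of $d(\xi)$ under $G_\perp^T:F^\perp\to\xi^\perp$ has a uniform direction, and the event $d(\xi)\in\pos(W_1,\dots,W_k)$ has probability $\omega$. Since $a_i^TG\xi=W_i^T\xi$, it follows that
\begin{equation}\label{pk2}
p_k=\pr\big\{d(\xi)\in\pos(W_1,\dots,W_k),\ \ W_i^T\xi>0\ (i>k),\ \ G_1\xi/\|G_1\xi\|\in\mathcal A\big\}.
\end{equation}

\emph{Step 2: the density of the normal vector.} The event $\|G_1\|>q$ has probability at most $e^{-cq^2}$. Condition on a value of $G_1$ outside it. Put $\Omega=G_1^TG_1+s^2I$ and $U_i=\Omega^{-1/2}W_i$. For a unit vector $\eta\in\R^{k+1}$, put $\xi'=\Omega^{-1/2}\eta$. A generic $U_i$, written $U$, satisfies
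\[
\eta^TU=a\,v^TY+b\,\zeta,\qquad a=\|G_1\xi'\|,\quad b=s\|\xi'\|,\quad v=v(\eta)=G_1\xi'/a,
\]
where $\zeta=\xi'^TZ/\|\xi'\|$. Here $a^2+b^2=1$ and $b/a\ge s_1/q$, so $b\ge s_0$ and (\ref{marg}) applies.

Let $f_\eta$ be the density of $\eta^TU$. Under $\pr_\eta$ and $E_\eta$, let $U_1,\dots,U_k$ be independent with the conditional density of $U$ on $\eta^\perp$, and let $V$ be the volume of the parallelepiped they span. Let $m_k$ be the mean absolute determinant of a $k\times k$ standard normal matrix. The linear Blaschke--Petkantschin formula (Schneider and Weil, 2008, Theorem 7.2.1), with its constant determined from the normal case, expresses the conditional probability of the event in (\ref{pk2}) as
\begin{equation}\label{BP}
\int1\{v(\eta)\in\mathcal A\}\,\{(2\pi)^{1/2}f_\eta(0)\}^k\,\{\pr(\eta^TU>0)\}^{n-k}\,\frac{E_\eta(V1_{\mathcal E})}{m_k}\,d\eta .
\end{equation}
Here $d\eta$ is the uniform probability measure on the unit sphere of $\R^{k+1}$. The event $\mathcal E$ is that a certain non-zero vector of $\eta^\perp$, depending only on $\eta$ and $G_1$, lies in $\pos(U_1,\dots,U_k)$.

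If $v(\eta)\in\mathcal A$, then (\ref{marg}) gives $f_\eta(0)\ge1/4$. It also bounds the product of the two powers in (\ref{BP}) by $2^{k-n}\exp(Cq^{1/2})$. On $\mathcal E$, the projections of $U_1,\dots,U_k$ along the given vector are $k$ points in dimension $k-1$ whose convex hull contains the origin. By (\ref{WW}),
\begin{equation}\label{angle}
\pr_\eta(\mathcal E)\le2^{1-k}.
\end{equation}

\emph{Step 3: moments of the volume.} Let $v(\eta)\in\mathcal A$, and let $P$ be the projection on a subspace of $\eta^\perp$ of dimension $j\ge1$. Write $U=B_1Y+B_2Z$, where $B_1B_1^T+B_2B_2^T=I$. Write $Z=Z'+\zeta u$, where $u=\xi'/\|\xi'\|$ and $Z'\perp u$. Since $\|PB_1\|_F^2+\|PB_2\|_F^2=j$, Condition 2 for $Y$ and normal concentration for $Z'$ give
\[
\pr\{\|P(B_1Y+B_2Z')\|>j^{1/2}+t/2\}\le C\exp(-ct^2/K^2).
\]
On the hyperplane $\eta^TU=0$ we have $\zeta=\zeta_0=-av^TY/b$. Let $\phi$ be the standard normal density. Separating the cases $|\zeta_0|\le t/2$ and $|\zeta_0|>t/2$, we obtain
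\begin{align*}
f_\eta(0)\pr_\eta(\|PU_1\|>j^{1/2}+t)&=b^{-1}E\big[\phi(\zeta_0)1\{\|P(B_1Y+B_2Z'+\zeta_0B_2u)\|>j^{1/2}+t\}\big]\\
&\le Cs_0^{-1}\exp(-ct^2/K^2).
\end{align*}
Thus $\pr_\eta\{\|PU_1\|>j^{1/2}+CL(1+t)\}\le e^{-t^2}$ for $t>0$. Using $1+y\le e^y$, for $r\ge1$,
\[
E_\eta\|PU_1\|^r\le j^{r/2}\exp(CrLj^{-1/2}+Cr^2L^2j^{-1}).
\]
The volume $V$ is the product of the distances of each $U_i$ from the span of its predecessors. Applying the last bound conditionally, with $j=1,\dots,k$, gives
\[
(E_\eta V^r)^{1/r}\le(k!)^{1/2}\exp(CLq^{1/2}+CrL^2\log q).
\]
Take $r=q^{1/2}$. H\"older's inequality and (\ref{angle}) yield $E_\eta(V1_{\mathcal E})\le(k!)^{1/2}2^{-k}\exp(\Lambda q^{1/2})$. Also $m_k=\prod_{j\le k}E\chi_j\ge\prod_{j\le k}(j-1/2)^{1/2}\ge(k!)^{1/2}q^{-C}$. So (\ref{BP}) is at most
\[
2^{-n}\exp(\Lambda q^{1/2})\int1\{v(\eta)\in\mathcal A\}\,d\eta.
\]
Replacing $G_1$ by $OG_1$, with $O$ orthogonal, preserves its distribution, leaves $\Omega$ unchanged and rotates $v(\eta)$. For each $\eta$, the vector $v(\eta)$ therefore has distribution $\sigma$. Averaging over $G_1$ proves (\ref{pk}).
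\end{proof}

\begin{proof}[Proof of Lemma \ref{lem3}]
Let $\Lambda_1$ and $\Lambda_2$ be the factors in Lemmas \ref{lem1} and \ref{lem2}. Put $r=(\Lambda_2+1)q^{1/2}$ and $y=e\Lambda_1(r/q)^{3/2}$. Then $y\le\Lambda q^{-3/4}$ and $q^{-1}\le y\le q^{-1/2}/2$. Markov's inequality gives $\sigma(\Delta>y)\le e^{-r}$. By Lemma \ref{lem2},
\begin{equation}\label{gap}
\pr\{y<\Delta(v_s)\le2y\}\le2\exp(-q^{1/2})\qquad(s\ge s_1).
\end{equation}

Use $u=1/s\in[0,1/s_1]$ as the parameter, and write $\lambda(u)$ for the minimizer in (\ref{relax}). Then $\lambda(0)=h$. Outside an event of probability $e^{-q}$, the norms of $h$, $\gamma$ and every $Y_i$ are at most $q$. We work outside that event, where $\|\lambda(u)\|\le\|(h,\gamma)\|\le2q$. Half the gradient of the objective is
\[
\lambda-h-u\sum_iY_i(\gamma_i+uY_i^T\lambda)_-.
\]
This is strongly monotone in $\lambda$ with constant one, and it is $q^C$-Lipschitz in $u$ when $\|\lambda\|\le2q$. Hence $\|\lambda(u)-\lambda(u')\|\le q^C|u-u'|$.

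We also need a lower bound on $\|\lambda(u)\|$. Fix $u>0$ and the data. The vector $\lambda(u)$ is one of $2^n$ centred normal vectors, namely the first blocks of the projections of $(h,\gamma)$ on the subspaces $F$ of the preceding proof. For every unit vector $v$, each such $F$ contains $(v,-uY_1^Tv,\dots,-uY_n^Tv)$. So each of these normal vectors has covariance matrix at least $(1+u^2nq^2)^{-1}I\ge q^{-2C}I$. Bounding their densities gives
\[
\pr\{\|\lambda(u)\|\le q^{-C-2},\ \max_i\|Y_i\|\le q\}\le2^n(2q^{-2})^q\le e^{-q}.
\]
The same bound holds at $u=0$.

Take an equally spaced grid on $[0,1/s_1]$ with about $q^{C'}$ points, where $C'$ is large. Outside an event of probability $q^{C'}C\exp(-q^{1/2})$, three things hold. First, $\Delta\le y$ at $u=0$, where the direction has distribution $\sigma$. Second, by (\ref{gap}), $\Delta\notin(y,2y]$ at every grid point. Third, by the last two paragraphs and (\ref{lip}), $\Delta$ changes by at most $q^{-1}\le y$ between neighbouring grid points. By induction along the grid, $\Delta(v_{s_1})\le y$.
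\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
First let $q<n\le3q$. Put $s=s_1$ and $k=k_s$.

\emph{Step 1: the mean of $k$.} Let $\lambda^\circ$ solve (\ref{relax}) with the $n$th term deleted. If $\gamma_n+Y_n^T\lambda^\circ/s\ge0$, then $\lambda_s=\lambda^\circ$ and $n$ is inactive. Conversely, if $n$ is inactive, then $\lambda_s$ is stationary for the reduced problem, so $\lambda_s=\lambda^\circ$ and the same inequality holds. By exchangeability,
\[
Ek=n\pr(Y_n^T\lambda^\circ+s\gamma_n<0).
\]
The vector $\lambda^\circ$ is independent of $(Y_n,\gamma_n)$. When $\|\lambda^\circ\|\le2q$, which fails with probability at most $e^{-q}$, we have $s/(\|\lambda^\circ\|^2+s^2)^{1/2}\ge s_0$. So (\ref{marg}), and Lemma \ref{lem3} for sample size $n-1$, give
\begin{equation}\label{mean}
|Ek-n/2|\le\Lambda q^{1/4}.
\end{equation}

\emph{Step 2: the distribution of $k$.} Let $\mathcal C$ be a polyhedral cone other than a subspace. Let $\nu$ be the dimension of the face whose relative interior contains the projection of a standard normal vector. The conic Crofton formula and the interlacing inequalities (Amelunxen et al., 2014, equation (5.10) and Proposition 5.9) state that a uniformly random subspace of codimension $m$ meets $\mathcal C\setminus\{0\}$ with probability between $\pr(\nu\ge m+1)$ and $\pr(\nu\ge m)$.

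Apply this to $\mathcal C_s$ and the range of $G$, given the data, with $1\le j<n$. The range meets $\mathcal C_s\setminus\{0\}$ exactly when some $\xi\ne0$ has $W_i^T\xi\ge0$ for all $i$. Up to a null set, this is the event $0\notin\conv(W_1,\dots,W_n)$. Call its probability $\pi_j$. Let $\beta-1$ be binomial with parameters $n-1$ and $1/2$, so that $\pr(\beta\le j)=1-b(j,n)$. Applying (\ref{WW}) given $G_1$, we obtain
\begin{equation}\label{sand}
\pr(\beta\le j)\le\pi_j\le\pr(k\le j).
\end{equation}

Thus $d_j=\pr(k\le j)-\pr(\beta\le j)$ is non-negative for $1\le j<n$, and trivially so for all other $j$. By (\ref{mean}),
\[
\sum_{j\ge0}d_j=E\beta-Ek\le\Lambda q^{1/4}.
\]
The atoms of $\beta$ have mass at most $Cq^{-1/2}$, so $d_{q+i}\ge d_q-Ciq^{-1/2}$ for $i\ge0$. Summation gives $cq^{1/2}d_q^2\le\Lambda q^{1/4}$. With (\ref{sand}), this proves
\begin{equation}\label{final}
0\le\pi_q-\{1-b(q,n)\}\le\Lambda q^{-1/8}.
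\end{equation}

\emph{Step 3: removal of the perturbation.} For $j=q$ the matrix $G_1$ is square. So $1-\pi_q$ is the probability that the convex hull of the vectors $Y_i+s(G_1^T)^{-1}Z_i$ contains the origin. The distance of each column of $G_1$ from the span of the others is distributed as $|N(0,1)|$, whence $\pr(\|G_1^{-1}\|>q^2)\le q^{-1/2}$. If $\|G_1^{-1}\|\le q^2$ and $\|Z_i\|\le q$, the perturbation of $Y_i$ has norm at most $q^{-A}$. By Condition 3, the perturbed and original samples are within $Cq^{-1/2}$ in total variation. For the perturbed sample, containment in the hull, containment in its interior and the existence of positive weights agree almost surely. So (\ref{final}) gives both assertions of the theorem.

For $n>3q$, use $H_{3q}\subset H_n\subset\{\theta_0\in\Theta_n\}$ and $b(q,n)\ge b(q,3q)\ge1-e^{-cq}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
The first inequality is (\ref{WW}). For the second we may assume that $q$ is large and, as above, that $n\le3q$. The standardized vector $Y$ is log-concave. We construct a distribution that is within $q^{-2}$ of that of $Y$ in total variation and, after a linear transformation, satisfies Conditions 1, 2 and 3 with $K=C\log q$ and $A=4$. The result then follows from Theorem \ref{thm1}.

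\emph{Step 1: smoothness.} The density $f$ of $Y$ satisfies $f(y)\ge e^{-Cq}\sup f$ for $\|y\|\le c$ (Lov\'asz and Vempala, 2007, Theorem 5.14). Let $0<\delta\le1/2$ and $\|z\|\le c\delta$. By log-concavity,
\[
f\{(1-\delta)x+z\}\ge f(x)^{1-\delta}f(z/\delta)^\delta\ge e^{-Cq\delta}f(x).
\]
Hence $(Y-z)/(1-\delta)$ is within $Cq\delta$ of $Y$ in total variation. Comparing with the case $z=0$, and taking $\delta=\|z\|/c$, gives
\begin{equation}\label{shift}
\dtv(Y+z,Y)\le Cq\|z\|.
\end{equation}

\emph{Step 2: concentration on a likely event.} We use the stochastic localization of Eldan (2013) in a standard way. Observe the process $tY+B_t$, where $B_t$ is an independent standard Brownian motion. Let $\mu_t$ be the conditional distribution of $Y$ given the observations up to time $t$, and let $\Sigma_t$ be its covariance matrix. The density of $\mu_t$ is a log-concave function times $\exp(-t\|y\|^2/2)$. It is known that, for absolute constants $c$ and $C$,
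\[
\pr\Big(\sup_{u\le t}\|\Sigma_u\|\ge2\Big)\le e^{-c/t}\qquad\text{for }t\le t_0=(C\log^2q)^{-1};
\]
see Klartag and Lehec (2025). Let $\mathcal G$ be the event that $\|\Sigma_t\|<2$ for all $t\le t_0$. Its complement has probability $\epsilon\le\exp(-c\log^2q)$.

Let $F$ be a 1-Lipschitz function and $M_t=\int F\,d\mu_t$. This is a continuous martingale, and its quadratic variation grows at rate
\[
\|\operatorname{cov}_{\mu_t}\{Y,F(Y)\}\|^2\le\|\Sigma_t\|\var_{\mu_t}(F)\le\|\Sigma_t\|\min(t^{-1},\operatorname{tr}\Sigma_t).
\]
The bound $t^{-1}$ is the Brascamp--Lieb inequality. On $\mathcal G$, the quadratic variation at time $t_0$ is therefore at most $C\log q$. Strong log-concavity also gives $\int\exp\{r(F-M_{t_0})\}\,d\mu_{t_0}\le\exp\{r^2/(2t_0)\}$. Combining this with the exponential supermartingale of $M$, we obtain
\begin{equation}\label{conc}
E\big(\exp[r\{F(Y)-EF(Y)\}]1_{\mathcal G}\big)\le\exp(Cr^2\log^2q)\qquad(r\in\R).
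\end{equation}

\emph{Step 3: standardization.} Let $Y'$ have the distribution of $Y$ given $\mathcal G$, with mean $m'$ and covariance matrix $\Sigma'$. One-dimensional marginals of $Y$ have bounded fourth moments, so $\|m'\|+\|\Sigma'-I\|\le C\epsilon^{1/2}$. Put $Y''=(\Sigma')^{-1/2}(Y'-m')$.

For $\|B\|\le1$, the variable $\|BY''\|$ is a 2-Lipschitz function of $Y'$. By (\ref{conc}), it has normal tails of scale $C\log q$ about a constant. Since $E\|BY''\|^2=\|B\|_F^2$, that constant is within $C\log q$ of $\|B\|_F$. This gives Condition 2 with $K=C\log q$. By (\ref{shift}), $\dtv(Y''+z,Y'')\le2\epsilon+Cq\|z\|$, which gives Condition 3 with $A=4$. Finally,
\[
\dtv(Y'-m',Y)\le\epsilon+Cq\|m'\|\le q^{-2},
\]
and the convex hull constraint is the same for $Y'-m'$ as for $Y''$.
\end{proof}

\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{2pt}

Amelunxen, D., Lotz, M., McCoy, M. B. and Tropp, J. A. (2014). Living on the edge: phase transitions in convex programs with random data. \emph{Inf. Inference} 3, 224--294.

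Bartolucci, F. (2007). A penalized version of the empirical likelihood ratio for the population mean. \emph{Statist. Probab. Lett.} 77, 104--110.

Bobkov, S. G., Chistyakov, G. P. and G\"otze, F. (2020). Normal approximation for weighted sums under a second-order correlation condition. \emph{Ann. Probab.} 48, 1202--1219.

Chen, J., Variyath, A. M. and Abraham, B. (2008). Adjusted empirical likelihood and its properties. \emph{J. Comput. Graph. Statist.} 17, 426--443.

Chen, S. X., Peng, L. and Qin, Y.-L. (2009). Effects of data dimension on empirical likelihood. \emph{Biometrika} 96, 711--722.

Donoho, D. L. and Tanner, J. (2009). Observed universality of phase transitions in high-dimensional geometry, with implications for modern data analysis and signal processing. \emph{Phil. Trans. R. Soc. A} 367, 4273--4293.

Donoho, D. L. and Tanner, J. (2010). Counting the faces of randomly-projected hypercubes and orthants, with applications. \emph{Discrete Comput. Geom.} 43, 522--541.

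Efron, B. (1965). The convex hull of a random set of points. \emph{Biometrika} 52, 331--343.

Eldan, R. (2013). Thin shell implies spectral gap up to polylog via a stochastic localization scheme. \emph{Geom. Funct. Anal.} 23, 532--569.

G\"artner, B. and Welzl, E. (2001). A simple sampling lemma: analysis and applications in geometric optimization. \emph{Discrete Comput. Geom.} 25, 569--590.

Goldstein, L., Nourdin, I. and Peccati, G. (2017). Gaussian phase transitions and conic intrinsic volumes: Steining the Steiner formula. \emph{Ann. Appl. Probab.} 27, 1--47.

Hayakawa, S., Lyons, T. and Oberhauser, H. (2023). Estimating the probability that a given vector is in the convex hull of a random sample. \emph{Probab. Theory Related Fields} 185, 705--746.

Hjort, N. L., McKeague, I. W. and Van Keilegom, I. (2009). Extending the scope of empirical likelihood. \emph{Ann. Statist.} 37, 1079--1111.

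Kabluchko, Z. and Tarasov, A. (2026). Absorption probabilities for random convex hulls: distribution-freeness via the wall-crossing method. arXiv:2608.16752.

Klartag, B. (2007). A central limit theorem for convex sets. \emph{Invent. Math.} 168, 91--131.

Klartag, B. and Lehec, J. (2025). Isoperimetric inequalities in high-dimensional convex sets. \emph{Bull. Amer. Math. Soc.} 62.

Lov\'asz, L. and Vempala, S. (2007). The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30, 307--358.

Owen, A. B. (1990). Empirical likelihood ratio confidence regions. \emph{Ann. Statist.} 18, 90--120.

Oymak, S. and Tropp, J. A. (2018). Universality laws for randomized dimension reduction, with applications. \emph{Inf. Inference} 7, 337--446.

Pisier, G. (1986). Probabilistic methods in the geometry of Banach spaces. In \emph{Probability and Analysis}, Lecture Notes in Math. 1206, 167--241. Springer.

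Qin, J. and Lawless, J. (1994). Empirical likelihood and general estimating equations. \emph{Ann. Statist.} 22, 300--325.

Schneider, R. and Weil, W. (2008). \emph{Stochastic and Integral Geometry}. Springer.

Sudakov, V. N. (1978). Typical distributions of linear functionals in finite-dimensional spaces of high dimension. \emph{Soviet Math. Dokl.} 19, 1578--1582.

Tikhomirov, K. (2023). On the probability that convex hull of random points contains the origin. arXiv:2304.13133.

Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. \emph{Found. Comput. Math.} 12, 389--434.

Tsao, M. (2004). Bounds on coverage probabilities of the empirical likelihood ratio confidence regions. \emph{Ann. Statist.} 32, 1215--1221.

Tsao, M. and Wu, F. (2013). Extended empirical likelihood for estimating equations. arXiv:1306.1493.

Wagner, U. and Welzl, E. (2001). A continuous analogue of the upper bound theorem. \emph{Discrete Comput. Geom.} 26, 205--219.

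Wendel, J. G. (1962). A problem in geometric probability. \emph{Math. Scand.} 11, 109--111.

\endgroup
\end{document}
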